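# SHARP THRESHOLDS AND UNIQUENESS OF THE ECOLOGICAL EQUILIBRIUM FOR RESTRAINED BRANCHING RANDOM WALKS

Claude

*Autonomous unpublished manuscript*

We study branching random walks whose birth rate onto a site with $k$ residents is a nonincreasing function $c(k)$. On a unimodular transitive graph, we prove that a homogeneous equilibrium exists when $c(0)$ exceeds the threshold for survival and $c(+\infty)<1$, and that both bounds are sharp. If $c$ is eventually convex, the equilibrium is unique and globally attracting, and on nonamenable graphs there is none at the threshold. The main tool is a substitute for duality, built from ancestral lines.

**1. Introduction.** Two basic questions about a locally regulated population are when it has a nontrivial steady state and whether that state is unique. For the contact process (CP), both are answered by duality. The upper invariant measure is nontrivial exactly when the dual process survives, and it attracts all homogeneous initial laws that do not charge the empty configuration (Harris [9]). Similar theorems hold for logistic models with a dual [1, 10]. Without one, results typically require weak competition, as in [6].

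The *restrained branching random walk* (RBRW) of Bertacchi, Posta and Zucca [3] has, in general, no known dual. Particles live on an infinite connected graph $X$ of bounded degree and die at rate 1. A particle at $x$ gives birth onto $y$ at rate $p(x,y)c(\eta(y))$. Here $P=(p(x,y))$ is a nearest neighbor transition matrix, $\eta(y)$ is the number of particles at $y$, and $c:\mathbb N\to[0,+\infty)$ is nonincreasing. The main theorem of [3] gives a nontrivial invariant measure when

$$c(0)>\lambda_{\rm CP}\quad\text{and}\quad c(+\infty)<1/\theta,\qquad\text{where }\ \theta:=\lim_n\Big(\sup_y\sum_xp^{(n)}(x,y)\Big)^{1/n}\tag{1.1}$$

and $\lambda_{\rm CP}$ is the critical parameter of the CP. That paper leaves open what happens for smaller $c(0)$ or larger $c(+\infty)$, and whether the measure is extremal.

Call $(X,P)$ *homogeneous* if $P$ is preserved by a transitive unimodular group $\Gamma$ of automorphisms of $X$. All invariant nearest neighbor walks on Cayley graphs qualify, and in this case $\theta=1$. An *equilibrium* is a probability measure $\nu$, invariant under the dynamics and under $\Gamma$, with $\nu[\eta(x)]<+\infty$ and $\nu(\{\mathbf 0\})=0$. We write $c=\lambda g$ with $g(0)=1$. We call $c$ *eventually convex* if it is convex on $\{k_0,k_0+1,\dots\}$ for some $k_0$. This covers all eventually constant functions, as well as $\lambda/(1+k)$ and $\lambda e^{-k}$.

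**THEOREM 1.1.** *Let $(X,P)$ be homogeneous and let $g$ be nonincreasing and nonconstant. There exists $\lambda_c=\lambda_c(g)\in[1,\lambda_{\rm CP}]$ with the following properties.*

(i) *If $\lambda<\lambda_c$, the expected size of a finite population decays exponentially and there is no equilibrium.*

(ii) *If $\lambda>\lambda_c$, the process started from one particle survives with probability at least $1-\lambda_c/\lambda$.*

(iii) *If $\lambda>\lambda_c$ and $c(+\infty)<1$, there is an equilibrium. If $c(+\infty)\ge1$, there is none.*

(iv) *If $g$ is eventually convex, there is at most one equilibrium. If moreover $X$ is nonamenable, an equilibrium exists if and only if $\lambda>\lambda_c$ and $c(+\infty)<1$.*

Uniqueness comes from a convergence theorem that needs no symmetry. A law $\mu$ has *bounded means* if $\sup_x\mu[\eta(x)]<+\infty$. It has *no large holes* if the probability that the ball $B(x,R)$ is empty tends to 0 as $R\to\infty$, uniformly in $x$.

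**THEOREM 1.2.** *Let $X$ be any infinite connected graph of bounded degree, and let $\inf_{x\sim y}p(x,y)>0$. Assume that $c$ is eventually convex and $c(+\infty)<1/\theta$. Then there is an extremal invariant measure $\bar\nu$ to which the RBRW converges weakly from every initial law with bounded means and no large holes.*

The measure $\bar\nu$ dominates the one constructed in [3], so it is nontrivial under (1.1).

The main examples are the simple random walks on $\mathbb Z^d$ and on homogeneous trees. For these, Bertacchi and Zucca [4] showed that the survival threshold for $g=\mathbb 1_{[0,n)}$ tends to 1 as $n\to\infty$; see also [13]. Theorem 1.1 therefore shows that for each $\varepsilon>0$ there is an $n$ such that the conditions $c(n)\ge1+\varepsilon$ and $c(+\infty)<1$ guarantee an equilibrium. The CP itself need not be supercritical at rate $c(0)$.

The closest work on sharpness is that of Campailla and Swart [7]. They identify the thresholds for survival and for the upper invariant law of additive systems on groups, using duality. Bérard, Dembin and Marêché [2] prove sharpness for monotone $\{0,1\}$-valued systems on $\mathbb Z^d$. Neither result covers the general RBRW. Our proof of (ii) adapts the harmonic function argument of Swart [16], and that of (iii) adapts the method of Duminil-Copin and Tassion [8]. For the CP, the nonamenable statement is due to Swart [15]. Our main new ingredient is Proposition 4.1, an approximate duality. It uses conditioning on a spine, as in [11], and is reminiscent of Neuhauser's ordered lists of ancestors [14].

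Two cases are not settled here. The first is existence at the single value $\lambda=\lambda_c$ on amenable graphs, including $\mathbb Z^d$. The second is statement (iv) without eventual convexity.

The paper is organized as follows. Section 2 collects the couplings and constructs $\bar\nu$. Section 3 proves Theorem 1.1(i)–(iii), and Section 4 establishes the approximate duality. Section 5 proves Theorem 1.2 and Theorem 1.1(iv). Section 6 contains final remarks, including the answer to the extremality question of [3].

**2. Preliminaries.**

2.1. *Configuration space and dynamics.* We assume that $c(0)>0$ and that $p(x,y)>0$ if and only if $x\sim y$. Fix $o\in X$ and put

$$|\eta|:=\sum_x\eta(x),\qquad b(\eta,y):=\sum_x\eta(x)p(x,y).$$

The generator is

$$\mathcal Lf(\eta)=\sum_y\Big(\eta(y)[f(\eta-\delta_y)-f(\eta)]+c(\eta(y))\,b(\eta,y)[f(\eta+\delta_y)-f(\eta)]\Big).$$

The state space $\Omega$ consists of the configurations with $\|\eta\|:=\sum_x\eta(x)M^{-d(o,x)}<+\infty$. Here $M>(D-1)^2$ is fixed and $D$ is the maximal degree.

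We use two facts from [3], Proposition 3.1. The semigroup $S_t$ maps Lipschitz functions on $\Omega$ to Lipschitz functions. A law $\mu$ with $\mu[\|\eta\|]<+\infty$ is invariant if and only if $\mu[\mathcal Lf]=0$ for all Lipschitz $f$. Since finite configurations are dense, it suffices to prove comparison inequalities for finite configurations.

In the homogeneous case we use the mass transport principle ([12], Chapter 8): $\sum_yf(o,y)=\sum_yf(y,o)$ for every nonnegative $\Gamma$-invariant $f$. In particular, $P$ is doubly stochastic.

2.2. *Genealogy and couplings.* We often regard a finite configuration as a set of particles. The process has a natural genealogy: a death at $y$ hits a uniformly chosen particle at $y$, and a birth from $x$ has a uniformly chosen parent at $x$. A particle counts among its own descendants.

Consider an adapted process $\zeta$ whose upward jumps at $y$ have size one and rate at most $c(\zeta(y))b(\zeta,y)$, and whose downward jumps at $y$ have rate at least $\zeta(y)$. The basic coupling keeps $\zeta$ below an RBRW started above $\zeta_0$. Indeed, at any site where the two processes agree, the rates are ordered in the right way. We call this the *comparison principle*.

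**LEMMA 2.1.** (a) *The RBRW is stochastically increasing in the initial configuration and in $c$.*

(b) *The process started from $\eta+\eta'$ is dominated by the sum of independent processes started from $\eta$ and $\eta'$.*

(c) *The descendants of a set of particles are dominated by an RBRW started from that set. This remains true if, in both processes, particles are removed outside a given space-time region or at a constant extra rate.*

(d) *The descendants of a given initial particle are stochastically decreasing in the rest of the initial configuration.*

PROOF. Statements (a)–(c) follow from the basic coupling, because $c$ is nonincreasing and $b$ is linear.

For (d), let $\beta$ count the descendants and let $\zeta$ count the other particles. Their birth rates at $y$ are $c(\beta(y)+\zeta(y))b(\beta,y)$ and $c(\beta(y)+\zeta(y))b(\zeta,y)$. Consider two such systems with $\beta\ge\beta'$ and $\zeta\le\zeta'$. Where $\beta(y)=\beta'(y)$, the birth rate of $\beta$ is at least that of $\beta'$. Where $\zeta(y)=\zeta'(y)$, the birth rate of $\zeta$ is at most that of $\zeta'$. So the basic coupling preserves both inequalities. □

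2.3. *The upper invariant measure.*

**PROPOSITION 2.2.** *Let $c(+\infty)<1/\theta$. There is an invariant measure $\bar\nu$ with bounded means such that, for every $\mu$ with bounded means and every nondecreasing Lipschitz $f$,*

$$\sup_{t,x}\mu S_t[\eta(x)]<+\infty,\qquad\limsup_{t\to\infty}\mu S_t[f]\le\bar\nu[f].$$

*The measure $\bar\nu$ is extremal and inherits the symmetries of $P$.*

PROOF. Choose $k\ge1$ with $c(k)<1/\theta$. As in [3], the basic coupling gives $\eta_t\le k\mathbf 1+\zeta_t$. Here $\zeta$ is an ordinary branching random walk with birth rate $c(k)$ and immigration at rate $c(k)b(k\mathbf 1,y)$ at $y$. Its first moment semigroup $e^{t(c(k)P^T-1)}$ decays exponentially on $l^\infty(X)$.

Write $\zeta_t=\zeta_t'+\zeta_t''$, separating the descendants of initial particles from those of immigrants. The means of $\zeta'_t$ tend to 0 uniformly. The law of $k\mathbf 1+\zeta''_t$ increases to a law $\nu^+$ with bounded means, which is stationary for $k\mathbf 1+\zeta$. This proves the first bound.

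It also shows that $\nu^+S_t\le\nu^+$. Hence $\nu^+S_t$ decreases to a limit $\bar\nu$, which is invariant and has the symmetries of $P$. If $L_s$ is the Lipschitz constant of $S_sf$, then

$$\mu S_{t+s}[f]\le\nu^+S_s[f]+L_s\,\mathbb E\|\zeta_t'\|.$$

Let $t\to\infty$ and then $s\to\infty$ to get the second bound.

Finally, suppose $\bar\nu$ is a nontrivial mixture of two invariant measures. Both have bounded means, so both lie below $\bar\nu$, and therefore both equal $\bar\nu$. □

By extremality, either $\bar\nu=\delta_{\mathbf 0}$ or $\bar\nu(\{\mathbf 0\})=0$.

**3. The critical parameter.** In this section $(X,P)$ is homogeneous. Put $m_t(x,y):=\mathbb E^{\delta_x}[\eta_t(y)]$ and

$$m_t:=\sum_ym_t(o,y)=\sum_xm_t(x,o).$$

By Lemma 2.1(b), $m_{t+s}\le m_tm_s$. Hence

$$r(\lambda):=\lim_{t\to\infty}t^{-1}\log m_t=\inf_{t>0}t^{-1}\log m_t$$

exists. It is nondecreasing in $\lambda$ and at most $\lambda-1$. Define $\lambda_c:=\sup\{\lambda:r(\lambda)<0\}$. Comparison with the CP gives $1\le\lambda_c\le\lambda_{\rm CP}<+\infty$. Each $m_t$ is continuous in $\lambda$, so the set $\{r<0\}$ is open. Therefore

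$$m_t\ge1\quad\text{for all }t,\text{ when }\lambda=\lambda_c.\tag{3.1}$$

3.1. *Survival.*

**PROPOSITION 3.1.** *If $\lambda>\lambda_c$, then $\mathbb P^{\delta_o}(\eta_t\ne\mathbf 0\ \forall t)\ge1-\lambda_c/\lambda$.*

PROOF. Work first at $\lambda_c$, and write $r=r(\lambda_c)\ge0$. For $s>r$ and finite $\eta$, put

$$H_s(\eta):=\int_0^\infty e^{-su}\,\mathbb E^\eta|\eta_u|\,du.$$

Then $\mathcal L_{\lambda_c}H_s=sH_s-|\eta|$ and $H_s(\delta_o)\ge1/(s-r)$. By Lemma 2.1(a) and (b),

$$0\le H_s(\eta+\delta_y)-H_s(\eta)\le H_s(\delta_o).$$

Along a sequence $s\downarrow r$, the functions $H_s/H_s(\delta_o)$ thus converge pointwise to some $\psi$. The increments of $\psi$ lie in $[0,1]$, and

$$\psi(\mathbf 0)=0,\qquad\psi(\delta_o)=1,\qquad\mathcal L_{\lambda_c}\psi=r\psi\ge0.$$

Now let $\lambda=e^\varepsilon\lambda_c$ and $f:=1-e^{-\varepsilon\psi}$. For $u\in[0,1]$ we have $1-e^{-\varepsilon u}\ge(1-e^{-\varepsilon})u$ and $e^{\varepsilon u}-1\le(e^\varepsilon-1)u$. Applying the first inequality to births and the second to deaths gives

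$$\mathcal L_\lambda f\ge e^{-\varepsilon\psi}(e^\varepsilon-1)\mathcal L_{\lambda_c}\psi\ge0.$$

Hence $\mathbb P^{\delta_o}(\eta_t\neq\mathbf 0)\ge\mathbb E^{\delta_o}[f(\eta_t)]\ge1-e^{-\varepsilon}$ for all $t$. □

3.2. *Persistence of a positive density.*

**PROPOSITION 3.2.** *Let $\lambda>\lambda_c$ and $a=(\lambda-\lambda_c)/(\lambda+\lambda_c)$. Then $\mathbb E^{\mathbf 1}[\eta_t(o)]\ge1-e^{-a/2}$ for all $t$.*

PROOF. In this proof $m_t$ refers to the critical process. Fix $T>0$ and a finite set $\Lambda$ with $\sum_{y\notin\Lambda}m_T(y,o)\le1/2$.

Let $V\subset X\times[0,T]$ be the set of vacant points of a trajectory that starts from $\mathbb 1_\Lambda$ and has finitely many jumps. For $(y,s)\in V$, start the critical RBRW from $\delta_y$ at time $s$, and remove particles as soon as they are outside $V$. Let $u_V(y,s)$ be the expected number of particles at $(o,T)$. Put

$$\varphi(V):=\lambda_c\int_0^T\sum_{\substack{x:(x,s)\notin V\\y:(y,s)\in V}}p(x,y)u_V(y,s)\,ds+\sum_{(y,s)}u_V(y,s),$$

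where the last sum runs over the points at which a site becomes vacant.

*Step 1: if $(o,T)\in V$, then $\varphi(V)\ge1/2$.* Let $t\ge T$, and run the critical RBRW from $\delta_z$, starting at time $T-t$. Follow the ancestral line of a particle at $(o,T)$ back to its last entrance into $V$. This entrance happens in one of three ways:

- by a birth from a point outside $V$;
- at a point where a site becomes vacant;
- at time 0, at a site outside $\Lambda$.

By Lemma 2.1(c), an entrant at $(y,s)$ contributes on average at most $u_V(y,s)$ particles whose lines stay in $V$. Moreover $u_V(y,0)\le m_T(y,o)$. Sum over entrants and over $z$, using $\sum_zm_v(z,x)=m_v$. This gives

$$m_t\le\big(\varphi(V)+\tfrac12\big)\sup_{t-T\le v\le t}m_v.$$

If $\varphi(V)<1/2$, it follows that $m_t\to0$, which contradicts (3.1).

*Step 2: a differential inequality.* For $a\in[0,1)$, consider the process started from $\mathbb 1_\Lambda$ with birth function $(1+a)\lambda_cg$ and death rate $1-a$. Let $\varrho(a):=\mathbb E[\eta_T(o)]$. Let $\Delta_s(\eta,y)\ge0$ be the increase in $\mathbb E[\eta_T(o)\mid\eta_s=\eta]$ caused by adding a particle at $y$. These increments are bounded, and Duhamel's formula gives

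$$\varrho'(a)=\int_0^T\mathbb E\sum_y\Big[\lambda_cg(\eta_s(y))b(\eta_s,y)\Delta_s(\eta_s,y)+\eta_s(y)\Delta_s(\eta_s-\delta_y,y)\Big]ds.\tag{3.2}$$

Let $V$ be the vacant set of this process, and suppose $\eta_s(y)=0$. Using independent clocks, start from $(y,s)$ a critical RBRW $\beta$ confined to $V$. The sum $\eta+\beta$ satisfies the comparison principle for the process with parameter $a$. To see this, note that a birth of $\eta$ onto a site occupied by $\beta$ removes the $\beta$-particles there, so it does not increase the sum. Hence

$$\Delta_s(\eta_s,y)\ge\mathbb E[u_V(y,s)\mid\eta_v,\ v\le s].$$

In the first term of (3.2), keep only the sites with $\eta_s(y)=0$. In the second, keep only those with $\eta_s(y)=1$. Such a site becomes vacant at rate $1-a\le1$, so the strong Markov property bounds the second term below by the expectation of the last sum in $\varphi(V)$. By Step 1,

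$$\varrho'(a)\ge\mathbb E[\varphi(V)]\ge\tfrac12\mathbb P(\eta_T(o)=0)\ge\tfrac12(1-\varrho(a)).$$

Thus $\varrho(a)\ge1-e^{-a/2}$. Up to a time change, this process is the RBRW with $\lambda=\lambda_c(1+a)/(1-a)$. Since $T$ is arbitrary, monotonicity gives the claim. □

PROOF OF THEOREM 1.1(i)–(iii). If $\lambda<\lambda_c$, then $m_t$ decays exponentially. An equilibrium would satisfy $\nu[\eta(o)]\le m_t\,\nu[\eta(o)]$ by Lemma 2.1(b), which is impossible. This proves (i). Statement (ii) is Proposition 3.1.

If $\lambda>\lambda_c$ and $c(+\infty)<1$, then $\bar\nu[\eta(o)]>0$ by Propositions 2.2 and 3.2. So $\bar\nu$ is an equilibrium.

Finally, let $c(+\infty)\ge1$. Then $c(0)>1$, since $c$ is nonconstant. Suppose $\nu$ is an equilibrium. Invariance, tested on $\mathbb 1_{\{\eta(o)\le n\}}$, gives

$$(n+1)\,\nu(\eta(o)=n+1)=c(n)\,\nu\big[\mathbb 1_{\{\eta(o)=n\}}b(\eta,o)\big].\tag{3.3}$$

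Sum over $n$ and use $\nu[b(\eta,o)]=\nu[\eta(o)]$. We get $\nu[(c(\eta(o))-1)b(\eta,o)]=0$. The right-hand side of (3.3) therefore vanishes for $n=0$. By induction, $\nu(\eta(o)=n)=0$ for all $n\ge1$, a contradiction. □

**4. A substitute for duality.** In this section $X$ is arbitrary and $c$ is convex on $\{k\ge k_0\}$. Put $C:=k_0+1$. For $z\in X$ and $t\ge1$, define

$$F^z_t(\eta):=1-\mathbb E^\eta\exp\Big(-\int_{t-1}^tb(\eta_s,z)\,ds\Big),\qquad\Psi^z_t(\eta):=\mathbb E^\eta\int_{t-1}^tb(\eta_s,z)\,ds.$$

Imagine that, during $[t-1,t]$, each particle at $x$ emits *signals* at rate $p(x,z)$. Then $F_t^z$ is the probability of at least one signal, and $\Psi^z_t$ is the expected number of signals. Both functions are nondecreasing and Lipschitz by Lemma 2.1, and $F^z_t=S_{t-1}F_1^z$. We drop the indices when they are fixed.

For the CP, $F(\eta)$ is the probability that $\eta$ meets a random set of ancestors. The next result recovers enough of this structure for the RBRW.

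**PROPOSITION 4.1.** *Let a finite set $J$ of initial particles be split into classes $1,\dots,n$. For $I\subset\{1,\dots,n\}$, let $J^I$ be the union of the classes in $I$. There is a random set $A\subset\{1,\dots,n\}$ such that $\mathbb P(A\ne\emptyset)=F(J)$ and*

$$F(J^I)\ge\mathbb P(A\cap I\neq\emptyset)\qquad\text{for all }I,\tag{4.1}$$

$$\mathbb P(A=K)\le\big(F(J)-F(J^{K^c})\big)^{C^{-|K|}}\qquad\text{for all }K\ne\emptyset.\tag{4.2}$$

The bounds are uniform in $t$ and $J$. If no small group of classes matters, then (4.2) makes $A$ empty or large, and (4.1) shows that a small random fraction of the classes is enough.

To construct $A$, we trace the first signal back to its ancestor, discard the class of that ancestor, and repeat. Each step changes the dynamics, so we work in a family of models that is stable under this operation.

4.1. *Hosts and guests.* A *host* $\omega$ consists of the following data.

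- A path $(\xi_s)_{0\le s\le t}$ of finite configurations with finitely many jumps. Each jump is a death, a birth from a specified occupied neighbor, or an *arrival*, that is, a new particle with no parent.
- Nonnegative functions $a_s(y,k)$ and $h_s(y,k)$, defined for $0\le k\le\xi_s(y)$. They are bounded, piecewise constant in $s$ and nonincreasing in $k$. In addition, $a_s(y,\cdot)$ is convex on $\{k\ge k_0\}$ and vanishes at $k=\xi_s(y)$.

Given $S\subset\xi_0$, the *guest* started from $S$ is the following time-inhomogeneous Markov chain $\eta\le\xi$. Probabilities are evaluated just before each jump.

- At a death of $\xi$ at $y$, it has a death at $y$ with probability $\eta(y)/\xi(y)$.
- At a birth of $\xi$ from $x$ to $y$, it has the same birth with probability $\eta(x)/\xi(x)$. It ignores arrivals.
- It has further births from $x$ to $y$ at rate $a_s(y,\eta(y))\eta(x)p(x,y)$.

The guest emits signals from $x$ at rate $\sum_yh_s(y,\eta(y))\eta(x)p(x,y)$. Let $\Phi_\omega(S)$ be the probability that it emits none.

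**LEMMA 4.2.** *Let $\omega$ be a host and $Q\subset\xi_0$. One can construct an event $\mathcal E$ of probability $1-\Phi_\omega(Q)$ and, on $\mathcal E$, a random particle $j\in Q$ and a random host $\omega'$ with initial population $Q\setminus\{j\}$, with the following property. For every $S\subset Q$, the quantity $U:=\mathbb E[\mathbb 1_{\mathcal E\cap\{j\notin S\}}\Phi_{\omega'}(S)]$ satisfies*

$$\Phi_\omega(S)\le\Phi_\omega(Q)+U,\qquad U\le\Phi_\omega(S)^{1/C}.\tag{4.3}$$

*If $h$ does not depend on $k$, then also $U\le(\Phi_\omega(S)-\Phi_\omega(Q))^{1/C}$.*

PROOF. Let $\zeta$ be the guest started from $Q$. Give it a genealogy by attributing each death, birth and signal to a uniformly chosen particle at the relevant site. Let $\mathcal E$ be the event that $\zeta$ emits a signal. On $\mathcal E$, let $\tau$ be the time of the first signal. The *spine* is the ancestral line of the particle that emits it. Let $\gamma_s$ be the position of the spine at time $s<\tau$, and let $j$ be its initial particle.

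*Step 1: realizing the guest of $S$ inside $\zeta$.* Write $N=\zeta_s(y)$ and, for $k<N$, put

$$\sigma_s(y,k):=\frac{a_s(y,k)-a_s(y,N)}{N-k}.$$

Color the particles of $S$ red, let newborn particles inherit the color of their parent, and let $\eta$ count the red particles. In addition, let each nonred particle at $y$ turn red at rate $\sigma_s(y,\eta(y))b(\eta,y)$. The red signals are the signals of $\zeta$ emitted by red particles, together with extra signals at rate

$$\sum_y\big(h_s(y,\eta(y))-h_s(y,N)\big)b(\eta,y).$$

Adding up the rates shows that $\eta$, with the red signals, has the law of the guest started from $S$. The coloring does not affect $\zeta$ or its genealogy.

Put $Y:=\mathbb P(\mathcal E,\text{ no red signal})$. Then

$$Y\le\Phi_\omega(S)\le\Phi_\omega(Q)+Y.$$

If $h$ does not depend on $k$, there are no extra signals, and $Y=\Phi_\omega(S)-\Phi_\omega(Q)$. It remains to construct $\omega'$, independently of the choice of $S$, so that $Y\le U\le Y^{1/C}$.

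*Step 2: conditioning on the spine.* Condition on the path of $\zeta$, including the parent site of each birth. Condition also on $\tau$, on the spine, and on which births before $\tau$ have the spine as their parent. This fixes some genealogical choices and excludes the spine from the others. The remaining choices are still successively uniform among the particles not on the spine.

Define the path of $\omega'$ by

$$\xi'_s:=\zeta_s-\delta_{\gamma_s}\quad(s<\tau),\qquad\xi'_s:=\zeta_s\quad(s\ge\tau).$$

Deaths, and births whose parent is not the spine, keep their meaning. All other jumps of $\xi'$ are arrivals. They correspond to the side offspring of the spine and to the particles that cease to carry it. Put $a'_s(y,\xi'_s(y)):=0$ and

$$a'_s(y,k):=(\xi'_s(y)-k)\,\sigma_s(y,k)\quad(k<\xi'_s(y)),\qquad h^\circ_s(y,k):=h_s(y,k)-h_s(y,N)\mathbb 1_{\{s<\tau\}}.$$

If $j\in S$, the signal at time $\tau$ is red. Suppose instead that $j\notin S$. As long as the spine is not red, $\eta$ evolves as the guest of $(\xi',a')$ and emits signals according to $h^\circ$. Before time $\tau$, the spine turns red at rate $\sigma_s(\gamma_s,\eta(\gamma_s))b(\eta,\gamma_s)$. If it does so, it stays red and the signal at time $\tau$ is red.

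Let $\mathbf E'$ denote expectation for the guest of $(\xi',a')$ started from $S$. We have shown that

$$Y=\mathbb E\big[\mathbb 1_{\mathcal E\cap\{j\notin S\}}\,\mathbf E'e^{-H-\Sigma}\big],\tag{4.4}$$

where

$$H:=\int_0^t\sum_yh^\circ_s(y,\eta_s(y))b(\eta_s,y)\,ds,\qquad\Sigma:=\int_0^\tau\sigma_s(\gamma_s,\eta_s(\gamma_s))b(\eta_s,\gamma_s)\,ds.$$

*Step 3: making the new signal rate monotone.* Drop $s$ and $y$ from the notation. We claim that

$$\sigma(k')\le C\sigma(k)\qquad\text{for }k\le k'<N.$$

If $k\ge k_0$, convexity gives $\sigma(k')\le\sigma(k)$. If $k'\le k_0$, monotonicity of $a$ gives

$$\sigma(k')\le\frac{N-k}{N-k'}\,\sigma(k)\le C\sigma(k).$$

If $k<k_0<k'$, combine these two bounds through $k_0$. This proves the claim.

Hence $\underline\sigma(k):=\min_{l\le k}\sigma(l)$ is nonincreasing and lies between $\sigma(k)/C$ and $\sigma(k)$. Complete the definition of $\omega'$ by

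$$h'_s(y,k):=h^\circ_s(y,k)+\mathbb 1_{\{s<\tau,\ y=\gamma_s\}}\,\underline\sigma_s(y,k).$$

Then

$$\mathbf E'e^{-H-\Sigma}\le\Phi_{\omega'}(S)\le\mathbf E'e^{-(H+\Sigma)/C}.$$

By (4.4) and Jensen's inequality, $Y\le U\le Y^{1/C}$.

*Step 4: $\omega'$ is a host.* The function $h'$ is nonnegative and nonincreasing in $k$. Away from the spine, $a'(k)=a(k)-a(N)$, which has the required properties. At the spine,

$$a'(k)=\Big(1-\frac1{N-k}\Big)\big(a(k)-a(N)\big),\qquad0\le k\le N-1.$$

This is a product of nonnegative nonincreasing functions, and it vanishes at $N-1$.

For $k\ge k_0$, the function $a(k)-a(N)$ is a nonnegative combination of the functions $(l-k)^+$ with $l\le N$. Now $(1-\frac1{N-k})(l-k)^+$ equals $l-k-1+\frac{N-l}{N-k}$ for $k\le l$ and vanishes for $k\ge l$. It is therefore convex on $\{k\le N-1\}$. So $a'$ is convex on $\{k\ge k_0\}$. □

4.2. *The set of ancestors.*

PROOF OF PROPOSITION 4.1. Let $\omega_0$ be the random host whose path $\xi$ is the RBRW started from $J$, with

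$$a_s(y,k):=c(k)-c(\xi_s(y)),\qquad h_s(y,k):=\mathbb 1_{\{y=z,\ s\ge t-1\}}.$$

After averaging over $\omega_0$, a guest has death rate $\eta(y)$ at $y$ and birth rate

$$c(\xi(y))b(\eta,y)+a_s(y,\eta(y))b(\eta,y)=c(\eta(y))b(\eta,y).$$

It is thus an RBRW, and $\mathbb E[\Phi_{\omega_0}(S)]=1-F(S)$.

Suppose that $\omega_l$ and distinct classes $i_1,\dots,i_l$ have been constructed. Apply Lemma 4.2 to $\omega_l$, with $Q$ the union of the remaining classes. If $\mathcal E$ fails, stop and set $A:=\{i_1,\dots,i_l\}$. Otherwise, set $\omega_{l+1}:=\omega'$ and let $i_{l+1}$ be the class of $j$. The procedure stops with $l\le n$, and $\mathbb P(A\ne\emptyset)=F(J)$.

Fix $I$. Let $E_l$ be the event that $i_1,\dots,i_l$ are defined and lie outside $I$, and put

$$u_l:=\mathbb E\big[\mathbb 1_{E_l}\Phi_{\omega_l}(J^I)\big].$$

The first inequality in (4.3) gives $u_l\le\mathbb P(E_l,|A|=l)+u_{l+1}$. Summing over $l$ yields $1-F(J^I)=u_0\le\mathbb P(A\cap I=\emptyset)$, which is (4.1).

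The other bounds of Lemma 4.2, together with Jensen's inequality, give

$$u_1\le\big(F(J)-F(J^I)\big)^{1/C},\qquad u_{l+1}\le u_l^{1/C}.$$

Take $I=K^c$ and $l=|K|$. On $E_l$, the union of the remaining classes is exactly $J^I$. Hence $u_l=\mathbb P(A=K)$, and (4.2) follows. □

**5. Convergence to the ecological equilibrium.** We now assume the hypotheses of Theorem 1.2. Put $\bar F^z:=\bar\nu[F^z_t]$, which does not depend on $t$. We first show that some arbitrarily sparse initial conditions almost attain this value.

**LEMMA 5.1.** *For all $\varepsilon,\beta>0$ there is a random configuration $\zeta$ such that $\sup_x\mathbb E[\zeta(x)]\le\beta$ and*

$$\liminf_{t\to\infty}\mathbb E[F^z_t(\zeta)]\ge\bar F^z-\varepsilon\qquad\text{for all }z.$$

*Its law inherits the symmetries of $P$.*

PROOF. Start from $\bar\nu$, and run for one unit of time a branching random walk with birth rate $2c(0)$ and no deaths. The resulting configuration $J$ has bounded means.

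Toss a fair coin for each particle of $J$. The RBRW at time 1 can be realized among the particles with heads, as follows. The births with heads serve as the birth attempts, which must have rate $c(0)$. The lifetimes of the initial particles are coupled to their coins so that survival until time 1, which has probability $e^{-1}<1/2$, implies heads. Hence independent thinning of $J$ with retention probability at least $1/2$ dominates $\bar\nu$.

Assign independent uniform classes in $\{1,\dots,n\}$ to the particles of $J$. If $|K|\le n/2$, then $\mathbb E[F_t(J^{K^c})]\ge\bar F$ by the above. On the other hand, $\delta_t:=\mathbb E[F_t(J)]-\bar F$ is nonnegative, and it tends to 0 by Proposition 2.2.

Let $I$ contain each class independently with probability $\kappa$. For finite $J$, Proposition 4.1 gives, on averaging over $I$ only,

$$F_t(J)-\mathbb E_I[F_t(J^I)]\le(1-\kappa)^{n/2}+\sum_{1\le|K|\le n/2}\big(F_t(J)-F_t(J^{K^c})\big)^{C^{-n}}.$$

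This extends to all $J\in\Omega$ by continuity. By Jensen's inequality,

$$\mathbb E[F_t(J^I)]\ge\bar F-(1-\kappa)^{n/2}-2^n\delta_t^{\,C^{-n}}.$$

Choose $\kappa$ so that $\kappa\sup_x\mathbb E[J(x)]\le\beta$, and then $n$ so that $(1-\kappa)^{n/2}\le\varepsilon$. Take $\zeta:=J^I$. □

The next lemma compares an arbitrary configuration with a sparse one. Let $G_R(\eta)$ be the set of sites within distance $R$ of a particle of $\eta$.

**LEMMA 5.2.** *For every $R$ there is $q(R)>0$ with the following property. Let $\zeta$ be a random configuration, supported in a fixed finite set, with $\sup_x\mathbb E[\zeta(x)]\le\beta$. Start the RBRW from $\zeta$. Let $\pi(x)$ be the probability that a signal occurs and that the first one is emitted by a descendant of an initial particle at $x$. Then $\sum_x\pi(x)=\mathbb E[F_t(\zeta)]$ and, for every $\eta\in\Omega$,*

$$\sum_{x\in G_R(\eta)}\pi(x)\le F_{t+1}(\eta)+\frac\beta{q(R)}\Psi_{t+1}(\eta).\tag{5.1}$$

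PROOF. Assign each site of $G_R(\eta)$ to its nearest occupied site, breaking ties by a fixed enumeration of $X$. The resulting cells are connected, and their size is bounded in terms of $R$. Suppress all births that leave a cell. The cells then evolve independently, and each is fully occupied at time 1 with probability bounded below in terms of $R$. So the process started from $\eta$ dominates, at time 1, a product Bernoulli measure on $G_R(\eta)$ with some parameter $q=q(R)>0$.

Let $G$ be the intersection of $G_R(\eta)$ with the finite set that supports $\zeta$. Let $\chi$ be a Bernoulli($q$) configuration on $G$, independent of $\zeta$. Let $W(x,\xi)$ be the expected number of signals emitted by the descendants of a particle added at $x$ to the initial configuration $\xi$. By Lemma 2.1(d), $W$ is nonincreasing in $\xi$.

By Lemma 2.1(c) and (a),

$$\sum_{x\in G}\pi(x)\le\mathbb E[F_t(\zeta\mathbb 1_G)]\le\mathbb E[F_t(\chi+\zeta\mathbb 1_G)]\le\mathbb E[F_t(\chi)]+\beta\sum_{x\in G}\mathbb E[W(x,\chi)].$$

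In the last step we treated the descendants of $\chi$ and of $\zeta\mathbb 1_G$ separately, using Lemma 2.1(c) for the former and (d) for the latter. Moreover,

$$\mathbb E[\Psi_t(\chi)]=q\sum_{x\in G}\mathbb E\big[W(x,\chi\mathbb 1_{X\setminus\{x\}})\big]\ge q\sum_{x\in G}\mathbb E[W(x,\chi)].$$

Finally, $\mathbb E[F_t(\chi)]\le F_{t+1}(\eta)$ and $\mathbb E[\Psi_t(\chi)]\le\Psi_{t+1}(\eta)$. □

PROOF OF THEOREM 1.2. Let $\mu$ have bounded means and no large holes. Fix $z$ and $\varepsilon>0$. Choose $R$ so that $\mu(x\in G_R(\eta))\ge1-\varepsilon$ for all $x$. Take $\zeta$ from Lemma 5.1 with $\beta=\varepsilon q(R)$.

Apply (5.1) to $\zeta\mathbb 1_\Lambda$ with $\Lambda$ finite, integrate with respect to $\mu$, and let $\Lambda\uparrow X$. This gives

$$(1-\varepsilon)\,\mathbb E[F^z_t(\zeta)]\le\mu[F^z_{t+1}]+\varepsilon\,\mu[\Psi^z_{t+1}].$$

By Proposition 2.2, $\mu[\Psi_t^z]$ is bounded in $t$. Since $\varepsilon$ is arbitrary, $\liminf_t\mu S_t[F_1^z]\ge\bar F^z$.

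The laws $\mu S_t$ have uniformly bounded means, so they are tight in $\Omega$. Let $\nu$ be a limit point as $t\to\infty$. By Proposition 2.2, $\nu\le\bar\nu$. Together with the previous bound, this gives $\nu[F_1^z]=\bar\nu[F_1^z]$ for every $z$.

If $\eta\le\eta'$ and the two configurations differ at a neighbor of $z$, the monotone coupling shows that $F_1^z(\eta)<F_1^z(\eta')$. Any monotone coupling of $\nu$ and $\bar\nu$ is therefore concentrated on the diagonal, and $\nu=\bar\nu$. Extremality was proved in Proposition 2.2. □

PROOF OF THEOREM 1.1(iv). Suppose that an equilibrium exists. By (iii), $c(+\infty)<1=1/\theta$. An equilibrium has bounded means. It has no large holes, because it is homogeneous and does not charge $\mathbf 0$. By Theorem 1.2 it equals $\bar\nu$, which proves uniqueness.

Now let $X$ be nonamenable. We must show that $\lambda>\lambda_c$. There is $\iota>0$ such that

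$$|G_R(\eta)|\ge(1+\iota)^R\,|\operatorname{supp}\eta|$$

for all $R$ and all finite $\eta$. Also, $\bar F=\bar F^z$ is positive and does not depend on $z$.

Fix $R$, and take $\zeta$ from Lemma 5.1 with $\beta=q(R)$ and $\varepsilon=\bar F/4$. Choose $t$ and then $L$ so that $\mathbb E[F_t^z(\zeta\mathbb 1_{B(z,L)})]\ge\bar F/2$. Let $\pi^z(x)$ be the corresponding probabilities from Lemma 5.2. They are $\Gamma$-invariant, so the mass transport principle gives $\sum_z\pi^z(x)\ge\bar F/2$ for every $x$.

Sum (5.1) over $z$, using $F\le\Psi$ and $\sum_zb(\eta,z)=|\eta|$. For every finite $\eta$, we obtain

$$\frac{\bar F}4(1+\iota)^R\,|\operatorname{supp}\eta|\le\int_t^{t+1}\mathbb E^\eta|\eta_s|\,ds.\tag{5.2}$$

Next we compare the size of the population with the size of its support. Choose $k\ge1$ with $c(k)<1$, and put

$$Z(\eta):=\sum_y(\eta(y)-k)^+,\qquad m^*_u:=\sup_{v\le u}m_v.$$

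Since $\mathcal LZ\le c(k)|\eta|-Z$, we have $\mathbb E^{\delta_o}[Z(\eta_v)]\le c(k)m^*_v$. Since $|\eta|\le k|\operatorname{supp}\eta|+Z(\eta)$, it follows that

$$m^*_u\le\frac k{1-c(k)}\,\sup_{v\le u}\mathbb E^{\delta_o}|\operatorname{supp}\eta_v|.$$

Apply (5.2) to $\eta=\eta_v$ and use the Markov property. If $R$ was chosen large enough, we get $m^*_{u+t+1}\ge2m^*_u$ for all $u$. Hence $r(\lambda)>0$.

Finally, mark the particles at rate $\varepsilon$ and discard every particle whose ancestral line carries a mark. A particle alive at time $u$ is retained with probability $e^{-\varepsilon u}$. By Lemma 2.1(c), the retained particles are dominated by the process with death rate $1+\varepsilon$. After a time change, this gives

$$(1+\varepsilon)\,r\big(\lambda/(1+\varepsilon)\big)\ge r(\lambda)-\varepsilon.$$

For small $\varepsilon$ the right-hand side is positive, so $\lambda>\lambda/(1+\varepsilon)\ge\lambda_c$. The converse implication is part of (iii). □

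**6. Final remarks and open questions.** The measure $\mu$ of [3] is the increasing limit of the upper invariant measures $\mu_n$ of the processes with birth functions $c\mathbb 1_{[0,n)}$. In the homogeneous case with $c$ eventually convex, Theorem 1.1 shows that $\mu=\bar\nu$.

In fact, $\mu$ is extremal on every graph and for every $c$ satisfying (1.1). Suppose that $\mu=s\nu_1+(1-s)\nu_2$, with $0<s<1$ and $\nu_1,\nu_2$ invariant. Since $\mu\ge\mu_n$, each $\nu_i$ dominates a law $\nu_i'$ with bounded density with respect to $\mu_n$. Run the RBRW from $\nu_i$ and the truncated process from $\nu_i'$. The measure $\mu_n$ is extremal for the truncated dynamics, so the time averages of the second process converge to $\mu_n$. By monotonicity, $\nu_i\ge\mu_n$ for all $n$. Hence $\nu_i\ge\mu$ for $i=1,2$, which forces $\nu_1=\nu_2=\mu$.

On amenable graphs, Theorem 1.1 does not decide whether an equilibrium exists at $\lambda=\lambda_c$. We expect that it does not. For the CP on $\mathbb Z^d$, this is the theorem of Bezuidenhout and Grimmett [5]. On general groups, the question is open even for the CP (see [7]).

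Eventual convexity enters only in Steps 3 and 4 of Lemma 4.2, and we do not know how to remove it. Finally, Theorem 1.1 concerns homogeneous measures of finite density. It does not classify the other invariant measures.
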